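# Three Limit Laws of Transient Diffusion in Generalized Baker Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open generalized multibaker maps are studied, in normal and critical states, for initial ensembles whose mass may decay toward the fixed point at an arbitrary rate. The displacement of the surviving particles is proved to have exactly three types of scaling limit: Gaussian, ballistic with a power-law profile, and exponential. A necessary and sufficient condition is given for each. Exact basins of attraction are also found for the conditionally invariant measures, the natural measure and the mean square displacement. Ensembles with the same conditionally invariant limit and the same escape rate can have any diffusion coefficient, and any diffusion exponent in $(0,2]$.

## I. Introduction

The statistics of an open chaotic system refer to the trajectories that have not yet escaped. They are usually described by a conditionally invariant measure$^{(1)}$ and a natural measure,$^{(2)}$ and transport coefficients are computed from the latter. The purpose of this paper is to determine for which initial ensembles that description is right, and what replaces it otherwise.

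Kaufmann and Szépfalusy,$^{(3)}$ following Ref. 4, studied multibaker maps with a critical state, in which the escape rate equals the Lyapunov exponent of the fixed point at the origin. They found two conditionally invariant measures there. The first, $\mu_A$, is reached from the Lebesgue measure and gives zero diffusion coefficient. The second, $\mu_B$, has a nondegenerate natural measure $\nu_B$ and a coefficient $D_B>0$. They assigned to $\mu_B$ the initial measures whose mass in $[0,x]$ is $O(x^{\sigma_c})$, for a threshold exponent $\sigma_c$. Ref. 5 treated power laws $x^\sigma$ with $\sigma\ne\sigma_c$ by scaling arguments. It found a family $\mu_\sigma$, $\sigma<\sigma_c$, and left the full basins undetermined.

Conditional central limit theorems were proved by Collet and Martínez$^{(6)}$ and, in a general setting, by Atnip et al.$^{(7)}$ They concern initial densities in a space on which the transfer operator has a spectral gap. Wang and Su$^{(8)}$ obtained non-Gaussian conditional laws for maps with a neutral fixed point. For stochastic processes, the link between basins and regular variation goes back to Rubin and Vere-Jones,$^{(9)}$ and mixed quasi-ergodic limits are known for reducible Markov chains.$^{(10)}$

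Our main result is a complete list of the scaling limits of the displacement, with their exact domains of attraction. The fixed point is repelling, and we assume only regularity of the initial density on each scale. Besides the Gaussian law there are precisely two other types.

We also find that the basin of $\mu_B$ contains three successively smaller ones. Let $\varphi$ be the initial density of $x$, let $u$ be the drift of $\nu_B$, and put

$$V(\tau)=\int_{e^{-\tau}}^1x^{-\sigma_c}\varphi(x)\,dx .$$

| Property of the survivors | Holds if and only if, as $\tau\to\infty$ |
|---|---|
| Their distribution tends to $\mu_B$ | $V(\tau+1)/V(\tau)\to1$ |
| Their natural measure is $\nu_B$ | $V(2\tau)/V(\tau)\to1$ |
| The displacement $S_t$ has a Gaussian limit | $V(\tau^2)/V(\tau)\to1$ |
| $\langle(S_t-ut)^2\rangle/2t\to D_B$ | $\tau[V(\infty)-V(\tau)]\to0$ |

In particular, the pure power $x^{\sigma_c}$ is attracted to $\mu_B$ but spreads ballistically.

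Section II specifies the maps and the ensembles. Section III treats the basins of $\mu_B$ and $\nu_B$, and Section IV those of $\mu_A$ and $\mu_\sigma$. The limit laws are derived in Section V and discussed in Section VI.

## II. Multibaker Maps and Initial Ensembles

The map of Ref. 3 acts on a chain of unit squares labeled by $S\in\mathbb Z$:

$$F(x,y,S)=\begin{cases}(f(x),\,Jy/|f'(x)|,\,S-1),&x\in I_0,\\ (f(x),\,1-Jy/|f'(x)|,\,S+1),&x\in I_1.\end{cases}\tag{1}$$

Here $I_i=g_i[0,1]$, where the inverse branches of $f$ satisfy $g_0(0)=0$, $g_1(0)=1$ and $g_0(1)<g_1(1)$. A particle between $I_0$ and $I_1$ escapes. We assume that, for some $\omega\ge1$,

$$g_0'(x)\quad\text{and}\quad -g_1'(x)/x^{\omega-1}\quad\text{are positive and Hölder continuous on }[0,1].\tag{2}$$

We also assume $r=\max|g_i'|<1$ and $0<Jr<1$. One Hölder exponent is fixed throughout.

Ref. 3 uses the normal form $g_0'-g_1'=1/R$ with $R>1$. In that form $\omega=1$ is the normal state and $\omega>1$ the critical one. Its example $v(x)=d\,x(1-x)$ satisfies our assumptions for $-1<d\le1$ and $J<R$, with $\omega=2$ at $d=1$. We use the normal form only where this is stated.

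Let $K$ be the repeller of $f$, and let $\Lambda=f'(0)>1$. The product formula for $(g_0^n)'$ shows that $\log(g_0^n)'$ has a Hölder constant bounded in $n$, and that

$$\Lambda^ng_0^n\to k\ \text{ in }C^1[0,1],\qquad k'>0.\tag{3}$$

Put $\xi_n=g_0^n(1)$ and $C_n=(\xi_{n+1},\xi_n]$. A particle starting in $C_n$ jumps $n$ times to the left and arrives in $C_0$, which consists of the escape window and $I_1$.

An ensemble is a probability measure on the square $S=0$ whose $x$-marginal has a density $\varphi$. Define

$$M(x)=\int_0^x\varphi,\qquad m_n=\int_{C_n}\varphi,\qquad \psi_n=m_n^{-1}\,(g_0^n)'\,(\varphi\circ g_0^n)\,1_{C_0}.$$

Thus $\psi_n$ is the rescaled shape of $\varphi$ in $C_n$. Cells with $m_n=0$ are omitted. We call the ensemble *regular* if the Hölder norms of the $\psi_n$ on $C_0$ are bounded and $\max_K\psi_n$ is bounded away from zero. The masses $m_n$ are arbitrary. By (3), every positive $\varphi$ with $x\varphi'/\varphi$ bounded on $(0,1]$ is regular.

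All ensembles evolved by $F$ below are regular. Some such condition is needed, because merely integrable densities produce conditionally invariant measures with any escape rate.$^{(11)}$ One may add finitely many cells in which $\varphi$ is Hölder and vanishes on $K$, since by (4) below they supply an exponentially small fraction of the survivors. A singularity at $x=1$ is covered whenever the ensemble is regular after one step.

The initial distribution of $y$ plays no role. Indeed, $(x_t,y_t)$ lies within $(Jr)^j$ of the $j$-th image of $(x_{t-j},0)$, and this image is continuous on the set of $j$-step survivors. The weak limits found below for $x$ therefore determine weak limits on the square, which we denote by the same symbols.

We write $A\asymp B$ when $A/B$ lies between two positive constants, and $\Rightarrow$ for convergence in distribution.

## III. Conditionally Invariant and Natural Measures

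The Frobenius–Perron operator of $f$ is

$$L\chi=g_0'\,\chi\circ g_0+|g_1'|\,\chi\circ g_1 .$$

Let $\mathcal B$ be the space of functions $\chi$ for which $\chi/x^{\omega-1}$ is Hölder, with the corresponding norm. Dividing by $x^{\omega-1}$ removes the singularity of the critical state, as does the conjugation in Ref. 5. It turns $L$ into an operator with weights $|g_i'(x)|\,(g_i(x)/x)^{\omega-1}$, which are positive and Hölder by (2).

The Ruelle–Perron–Frobenius theorem for contracting branches with positive Hölder weights$^{(12,13)}$ now gives

$$L^s\chi=\lambda^s\big[\ell(\chi)\,h+O(\theta^s\|\chi\|)\big]\quad\text{in }\mathcal B.\tag{4}$$

Here $\theta<1$, $Lh=\lambda h$, $h/x^{\omega-1}>0$ and $\int h\,dx=\ell(h)=1$. The functional $\ell$ integrates $\chi/x^{\omega-1}$ against an eigenmeasure with support $K$.

Integrating the eigenvalue equation gives $\lambda<1$. Dividing it by $x^{\omega-1}$ and setting $x=0$ gives $\lambda>\Lambda^{-\omega}$. An atom of the eigenmeasure at $0$ would require $\lambda=\Lambda^{-\omega}$, so we may regard $\ell$ as a measure on $(0,1]$.

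The density $h$ defines $\mu_B$, and the invariant probability $h\ell$ defines $\nu_B$. In the normal state these are the usual measures. We define $\sigma_c\in(0,\omega)$ by $\lambda=\Lambda^{-\sigma_c}$, and enlarge $\theta$ so that $\theta\ge\lambda$.

The ensemble will enter through the numbers

$$b_n=\int_{C_n}\varphi\,d\ell=\lambda^{-n}m_n\ell(\psi_n),\qquad B_t=\sum_{0\le n\le t}b_n .\tag{5}$$

Regularity and the full support of $\ell$ in $K$ give $\ell(\psi_n)\asymp1$. Hence, by (3),

$$b_n\asymp\int_{C_n}x^{-\sigma_c}\varphi\,dx .\tag{6}$$

Each ratio condition in the table says that an increment of $V$ is negligible compared with $V$. Since $\xi_n\asymp\Lambda^{-n}$, Eq. (6) shows that the four conditions are equivalent, in order, to

$$\frac{b_t}{B_t}\to0,\qquad \frac{B_{2t}}{B_t}\to1,\qquad \frac{B_{\sqrt t}}{B_t}\to1,\qquad t\sum_{n>t}b_n\to0.\tag{7}$$

As in Ref. 5, we separate the initial run of left jumps:

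$$L^t\varphi=(g_0^t)'\,\varphi\circ g_0^t+\sum_{j=1}^tm_{t-j}L^j\psi_{t-j}.\tag{8}$$

Let $N$ be the index of the initial cell, and let $T=\max(t-N,0)$. Denote the probability of surviving $t$ steps by $p_t$, and put $Z_t=\lambda^{-t}p_t$. Probabilities $\Pr_t$ and averages $\langle\cdot\rangle$ are conditioned on this survival. Write $\Pr_t(N=n)=W_t(n)/Z_t$.

The functions $L\psi_n=|g_1'|\,\psi_n\circ g_1$ are bounded in $\mathcal B$, so (4) applies to them uniformly. Moreover $\int L^s\psi_n\,dx$ decreases in $s$, and every particle with $N\ge t$ survives. Therefore

$$W_t(n)\asymp b_n\lambda^{\max(n-t,0)},\qquad W_t(n)=b_n[1+O(\theta^{t-n})]\ \text{ for }n\le t.\tag{9}$$

In particular,

$$\sum_n\big|W_t(n)-b_n1_{\{n\le t\}}\big|\le C\sum_nb_n\theta^{|n-t|}.\tag{10}$$

**(A)** *The following are equivalent:*

1. *$b_t/B_t\to0$;*
2. *$T\to\infty$ in probability;*
3. *the distribution of the survivors tends to $\mu_B$;*
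4. *$p_{t+1}/p_t\to\lambda$.*

*In that case $Z_t\sim B_t$, and up to $o(1)$ in total variation the law of $N$ is given by*

$$\Pr(N\le n)=B_n/B_t,\qquad n\le t.\tag{11}$$

Assume 1. Then $b_{t+j}/B_t\to0$ for each fixed $j$, and $B_{t+j}/B_t\le\theta^{-j/2}$ for all $j\ge0$ once $t$ is large. By dominated convergence the right side of (10) is $o(B_t)$. This proves $Z_t\sim B_t$, Eq. (11) and statement 2. Statement 2 implies 3 by (4) and (8). Statement 3 implies 4 because $p_{t+1}/p_t$ is the fraction of survivors outside the window.

Now assume 4, that is, $Z_{t+1}/Z_t\to1$. By (9), $B_t\le CZ_t$. From any sequence of times we can thus extract one along which $B_{t+j}/Z_t\to\beta_j$ for every $j\in\mathbb Z$. The $\beta_j$ are nondecreasing and bounded.

For large $t$ we have $b_{t+i}/Z_t\le C\theta^{-|i|/2}$. We may therefore pass to the limit in (10), taken at time $t+j$, and obtain

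$$|1-\beta_j|\le C\sum_i(\beta_i-\beta_{i-1})\,\theta^{|i-j|}.$$

The increments are summable, so the right side vanishes as $j\to\pm\infty$. Monotonicity forces $\beta_j\equiv1$, which proves 1.

Following Ref. 3, the natural measure of an ensemble is the limit of the law $\nu^{(n)}$ of $(x_n,y_n)$ under $\Pr_{2n}$. Let $\delta_0$ be the point mass at the origin.

**(B)** *In the basin of $\mu_B$ one has, in the weak sense,*

$$\nu^{(n)}=\frac{B_n}{B_{2n}}\,\nu_B+\Big(1-\frac{B_n}{B_{2n}}\Big)\delta_0+o(1).\tag{12}$$

*A regular ensemble has natural measure $\nu_B$ if and only if $B_{2n}/B_n\to1$.*

By (A), $\Pr_{2n}(|N-n|<j)\to0$ for each $j$. If $N\ge n+j$, then $x_n\le\xi_j$ and $y_n\le(Jr)^n$. If $N\le n-j$, two applications of (4) show that the conditional average of a Hölder function $\chi(x_n)$ is

$$\frac{\int L^n(\chi\,L^{n-N}\psi_N)\,dx}{\int L^{2n-N}\psi_N\,dx}=\ell(\chi h)+O(\theta^j).$$

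The same holds a fixed number of steps earlier, which takes care of $y_n$. Letting $j\to\infty$ and using (11) gives (12).

It remains to check that $\nu^{(n)}\to\nu_B$ puts the ensemble in the basin of $\mu_B$. Since $\nu_B$ gives no mass to $x=0$, the quantity $\limsup_n\Pr_{2n}(N\ge n+j)$ vanishes as $j\to\infty$. Hence $T\to\infty$ in probability at even times. Odd times follow from $W_{t-1}(n)\asymp W_t(n)$, and (A) applies.

## IV. Critical State

In the critical state of the normal form one has $\Lambda=R$ and $h(0)=0$. Let $x_*>0$ be the smallest maximum point of $h$. Since $g_0(x_*)<x_*$, the eigenvalue equation gives $\lambda h(x_*)<h(x_*)/R$. Hence

$$1<\sigma_c<\omega.\tag{13}$$

The Lebesgue measure is then below the threshold, and the threshold density $x^{\sigma_c-1}$ is continuous.

The following description of the region below the threshold holds for all maps of Section II. For $0<\sigma<\sigma_c$ put $q=\Lambda^{-\sigma}>\lambda$ and $\Phi=(k/k(1))^\sigma$. Let $\mu_\sigma$ have density proportional to

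$$h_\sigma=\Phi'+\sum_{j\ge1}q^{-j}L^j(\Phi'1_{C_0}).\tag{14}$$

**(C)** *The survivors tend to $\mu_\sigma$ if and only if $M(wx)/M(x)\to w^\sigma$ as $x\to0$, for every $w>0$. In that case $S_t+t$ has bounded moments. In the critical state $\mu_A=\mu_1$, so the basin of $\mu_A$ consists of the ensembles with $M(x)/x$ slowly varying.*

Fix $q_1\in(\lambda,q)$. If $M$ satisfies the condition, then (3) gives

$$M(g_0^tx)/M(\xi_t)\to\Phi(x).\tag{15}$$

In particular $M(\xi_{t+1})/M(\xi_t)\to q$, so $m_{t-j}/M(\xi_t)\le Cq_1^{-j}$.

Divide (8) by $M(\xi_t)$. By (15), each term converges weakly to the corresponding term of (14), and the $j$-th term has mass at most $C(\lambda/q_1)^j$. This proves convergence to $\mu_\sigma$ and $p_{t+1}/p_t\to q$, so $\mu_\sigma$ is conditionally invariant. It also gives $\Pr_t(T=j)\le C(\lambda/q_1)^j$, and the moments are bounded because $0\le S_t+t\le2T$.

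For the converse put $M_t(x)=\int_0^xL^t\varphi$. Iterating $M_{t+1}(x)=M_t(g_0x)+M_t(1)-M_t(g_1x)$ yields

$$M(g_0^tx)=M_t(x)-\sum_{j=1}^t\big[M_{t-j}(1)-M_{t-j}(g_1g_0^{j-1}x)\big].\tag{16}$$

By (8) and (9), $L^s\varphi\le Cp_s$ on $C_0$. The $j$-th bracket is therefore at most $Cp_{t-j}\Lambda^{-\omega j}$. Convergence to $\mu_\sigma$ implies $p_{t+1}/p_t\to q$, and so $p_{t-j}/p_t\le Cq_1^{-j}$.

Since $\Lambda^{-\omega}<q_1$, dominated convergence in (16) shows that $M(g_0^tx)/p_t$ has a limit determined by $\mu_\sigma$ alone. The ensemble $M=x^\sigma$ identifies this limit as a positive multiple of $\Phi$. Thus (15) holds.

By (3) and the monotonicity of $M$, it follows that $M(w\xi_t)/M(\xi_t)\to w^\sigma$ locally uniformly for $w\in(0,1]$. The ratio $\xi_{t+1}/\xi_t$ is bounded below, so this is the stated condition.

## V. Transient Diffusion

Insert the factors $e^{-z}$ and $e^{z}$ in the two terms of $L$, and call the result $L_z$. By (4) and analytic perturbation theory, $L_z$ has a simple dominant eigenvalue $e^{P(z)}$ on $\mathcal B$ for small complex $z$.

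The numbers $u=P'(0)$ and $D_B=P''(0)/2$ are the drift and the diffusion coefficient of $\nu_B$. The coefficient vanishes only if the jump has the same average on all periodic orbits.$^{(13)}$ The two fixed points have jumps $-1$ and $+1$, so $D_B>0$. Also $c=1+u=2\nu_B(I_1)>0$.

Define $X$ by

$$S_t+t=cT+X .\tag{17}$$

Given $N=n$ and $T=s\ge1$, the displacement in the last $s$ steps has the generating function

$$\frac{\int L_z^s\psi_n\,dx}{\int L^s\psi_n\,dx}=e^{s[P(z)-P(0)]}H_{n,s}(z).$$

The functions $H_{n,s}$ are analytic and uniformly bounded in a fixed disc, with $H_{n,s}(0)=1$. Cauchy's estimates give

$$\langle X\,|\,N\rangle=O(1),\qquad \langle X^2\,|\,N\rangle=2D_BT+O(1).\tag{18}$$

Taking $z$ imaginary and of order $s^{-1/2}$ shows that, given $N$, the variable $X/\sqrt{2D_BT}$ becomes standard Gaussian as $T\to\infty$, uniformly in $N$.

We can now state the main result.

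**(D)** *There exist $a_t$ and $d_t\to\infty$ such that $(S_t-a_t)/d_t$ has a nondegenerate limit law under $\Pr_t$ if and only if one of the following holds.*

**(D1)** *$B_{\sqrt t}/B_t\to1$. Then $(S_t-ut)/\sqrt{2D_Bt}$ tends to a standard Gaussian.*

**(D2)** *For some $\rho>0$, $B_{wt}/B_t\to w^\rho$ for all $w>0$. Then $S_t/t\Rightarrow u-c\,U^{1/\rho}$, where $U$ is uniform on $[0,1]$.*

**(D3)** *For some $\varepsilon_t\to\infty$, $B_{t-w\varepsilon_t}/B_t\to e^{-w}$ for all $w>0$. Then $(S_t+t)/(c\varepsilon_t)\Rightarrow E$, where $E$ is exponential with mean one.*

Each condition implies $b_t/B_t\to0$, so (11) applies. Using (D1) twice gives $N\le t^{1/4}$ with probability tending to one. Condition (D2) gives $N/t\Rightarrow U^{1/\rho}$, and (D3) gives $T/\varepsilon_t\Rightarrow E$. The three limits follow from (17), (18) and the conditional Gaussian limit.

For necessity, shift $a_t$ so that $(cT+X-a_t)/d_t\Rightarrow Y$, with $Y$ nondegenerate. We proceed in five steps. Limits of random variables to constants are in probability.

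*Step 1: separating $T$ from $X$.* Since $0\le cT+X\le2T$, the ratio $a_t/d_t$ is bounded below.

Suppose it is bounded along a subsequence. Then $Y$ is bounded below. By (18), $T/d_t$ is tight along this subsequence and $X/d_t\to0$.

Suppose instead that it diverges along a subsequence. Then $(cT+X)/a_t\to1$, hence $T\to\infty$ and $cT/a_t\to1$. So $X/\sqrt{a_t}$ is asymptotically Gaussian and independent of $N$. Tightness forces $\sqrt{a_t}/d_t$ to be bounded. If this ratio has a positive limit point, $Y$ has an independent Gaussian summand and is unbounded below.

Consequently one of two cases holds along the whole sequence:

- (a) $Y$ is bounded below, and $(cT-a_t)/d_t\Rightarrow Y$.
- (b) $Y$ is unbounded below, $a_t\to\infty$, $cT/a_t\to1$ and $\sqrt{a_t}=O(d_t)$.

*Step 2: the ensemble lies in the basin of $\mu_B$.* In case (b) this follows from (A). In case (a) we show that $Z_t/Z_{t+1}\to1$.

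By (9), $W_{t+1}(n)/W_t(n)$ lies between positive constants, and equals $1+O(\theta^{t-n})$ for $n\le t$. Take a subsequence with $Z_t/Z_{t+1}\to\zeta\in(0,\infty)$. If $T\to\infty$ along it, then $\zeta=1$.

Otherwise pass to a subsequence on which $\Pr_t(T\le j)$ stays bounded away from zero for some fixed $j$. The same is then true of $\Pr_{t+1}(T\le j+1)$. Since $T\ge0$, both $-a_t/d_t$ and $-a_{t+1}/d_{t+1}$ must tend to the left end $y_0$ of the support of $Y$. Thus $cT/d_t$ under $\Pr_t$ and $cT/d_{t+1}$ under $\Pr_{t+1}$ both tend to $Y-y_0$.

Put $\Psi(w)=\Pr(Y-y_0>w)$, so that $\Psi(0+)>0$. Because $d_t\to\infty$, the comparison of the weights gives

$$\Pr\nolimits_{t+1}(cT>wd_t)\to\zeta\Psi(w)$$

at every continuity point $w>0$. We may assume $d_t/d_{t+1}\to\eta\in[0,\infty]$. Small $w$ excludes $\eta=\infty$, and large $w$ excludes $\eta=0$. Hence $\Psi(\eta w)=\zeta\Psi(w)$ almost everywhere, and $w\to0$ gives $\zeta=1$. Now (A) applies.

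*Step 3: inversion.* If $B_t$ is bounded, (D1) holds. Otherwise put

$$n(s)=\min\{n:\log B_n\ge s\}.$$

The law (11) is that of $n(\log B_t-E)$. At the times $t=n(s)$ we have $\log B_t=s+o(1)$, because $b_t/B_t\to0$. At these times $T$ has the law of

$$n(s)-n(s-E),\tag{19}$$

up to $o(1)$ in total variation.

*Step 4: case (b) gives (D1).* All quantiles of (19) are asymptotically equal. For each $w>0$ this means

$$n(s-w)-n(s-2w)=o\big(n(s)-n(s-w)\big).$$

Summing the increments gives $n(s-w)=o(n(s))$.

Now let $t$ be arbitrary and $s=\log B_t$. Since $n(s)\le t$, we get $N/t\to0$. Hence $a_t\sim ct$ and $\sqrt t=O(d_t)$. It follows that $X/d_t$ is tight, and so is $(cT-a_t)/d_t$.

The distance $n(s-w)-n(s-2w)$ between two quantiles of $N$ is therefore $O(d_t)$. This gives $n(s-w)=O(d_t)$, and then $n(s-2w)=o(d_t)$, for every $w>0$. Thus $N/d_t\to0$. Since $Y$ is nondegenerate, $d_t=O(\sqrt t)$. Hence $N/\sqrt t\to0$, and (11) gives (D1).

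*Step 5: case (a) gives (D2) or (D3).* This step adapts the quantile argument of extreme value theory.$^{(14)}$ Convergence in law implies convergence of quantiles. By (19) there are functions $\alpha(s)$ and $\delta(s)\to\infty$ such that

$$\frac{\alpha(s)-n(s-w)}{\delta(s)}\to Q(w)\tag{20}$$

at all continuity points $w>0$ of a nondecreasing, nonconstant function $Q$.

Compare (20) at $(s,w+w')$ and at $(s-w',w)$, using two values of $w$ at which $Q$ differs. This shows that $\delta(s-w')/\delta(s)$ has a finite limit $A(w')$, and that

$$dQ(w+w')=A(w')\,dQ(w).$$

The function $A$ is measurable, satisfies $A(w+w')=A(w)A(w')$, and is positive for small arguments. Hence $A(w)=e^{-\beta w}$, with $\beta\ge0$ because $\delta\to\infty$. The measure $e^{\beta w}dQ(w)$ is then translation invariant, so it is a positive multiple of $dw$.

Apply (20) at $s+1$, with the arguments $1+w$ and $1$. For a suitable multiple $\varepsilon(s)$ of $\delta(s+1)$ we obtain

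$$\frac{n(s)-n(s-w)}{\varepsilon(s)}\to\frac{1-e^{-\beta w}}{\beta},\qquad w>-1,\tag{21}$$

where the right side means $w$ if $\beta=0$.

If $\beta>0$, the increments $n(s)-n(s-1)$ grow asymptotically by the factor $e^\beta$ per unit of $s$. Summing them gives $n(s)\sim\varepsilon(s)/\beta$, and so $n(s-w)/n(s)\to e^{-\beta w}$. Inverting this monotone relation gives (D2) with $\rho=1/\beta$.

If $\beta=0$, take any $t$ and $s=\log B_t$. Then $n(s)\le t<n(s+w)$ for all $w>0$, so $t=n(s)+o(\varepsilon(s))$ by (21). Therefore $[t-n(s-E)]/\varepsilon(s)\to E$, which is (D3). This completes the proof of (D).

We turn to second moments.

**(E)** *One has $\langle(S_t-ut)^2\rangle/2t\to D_B$ if and only if $t\sum_{n>t}b_n\to0$.*

Put $N'=\min(N,t)$. Equations (17) and (18) give

$$\langle(S_t-ut)^2\rangle=2D_Bt+c^2\langle N'^2\rangle+O(1+\langle N'\rangle).$$

The first property is thus equivalent to $\langle N'^2\rangle=o(t)$. The tail condition implies this by (9) and summation by parts.

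Conversely, $\langle N'^2\rangle=o(t)$ implies $T\to\infty$, so $Z_t\sim B_t$. Then (9) gives $1-B_{t/2}/B_t=o(1/t)$. Summing over $t=2^j$ shows first that $B_t$ is bounded, and then that its tail is $o(1/t)$. This proves (E), and with it all four criteria of Section I.

All the behaviors allowed by (D) occur. Take $\varphi(x)=x^{\sigma_c-1}\chi(\log(1/x))$, where $\chi$ is positive and $C^1$ on $[0,\infty)$ and $\chi'/\chi\to0$. This density is regular, and (3) and (5) give

$$b_n\sim\chi(n\log\Lambda)\int_{C_0}k'k^{\sigma_c-1}d\ell .$$

We may therefore arrange $b_n\sim An^{\rho-1}$ with any real $\rho$, or $b_n\sim Ae^{\eta n^\gamma}$ with $\eta>0$ and $0<\gamma<1$. All these ensembles tend to $\mu_B$. By (17) and (18),

$$\operatorname{Var}S_t=c^2\operatorname{Var}T+2D_B\langle T\rangle+O\big(1+\sqrt{\operatorname{Var}T}\big).\tag{22}$$

For the power laws, (9) reduces the moments of $N'$ to sums of powers, and the error (10) contributes only $O(t^2b_t/Z_t)$ to the second moment. For the stretched exponential put $\varepsilon_t=t^{1-\gamma}/(\eta\gamma)$. Concavity gives $b_{t-j}/b_t\le Ce^{-j/\varepsilon_t}$, so $T/\varepsilon_t$ tends to $E$ together with its moments. From (B), (D) and (22) we obtain:

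| Ensemble | $\operatorname{Var}S_t\sim$ | Limit law | Natural measure |
|---|---|---|---|
| $\rho<-1$ | $2D_Bt$ | (D1) | $\nu_B$ |
| $\rho=-1$ | $(2D_B+c^2A/B_\infty)\,t$ | (D1) | $\nu_B$ |
| $-1<\rho<0$ | $c^2A\,t^{2+\rho}/[(2+\rho)B_\infty]$ | (D1) | $\nu_B$ |
| $\rho=0$ | $c^2t^2/(2\log t)$ | none | $\nu_B$ |
| $\rho>0$ | $c^2\rho\,t^2/[(\rho+1)^2(\rho+2)]$ | (D2) | $2^{-\rho}\nu_B+(1-2^{-\rho})\delta_0$ |
| $e^{\eta n^\gamma}$ | $c^2t^{2-2\gamma}/(\eta\gamma)^2$ | (D3) | $\delta_0$ |

The four basins are thus strictly nested, and every variance exponent in $(0,2]$ occurs. For $\gamma=1/2$ the variance is linear in time and the limit law is exponential. The coefficient $\lim\operatorname{Var}S_t/2t=2c^2/\eta^2$ then takes any positive value.

A solvable example is

$$g_0(x)=x/2,\qquad g_1(x)=(1-x^3/8)^{1/3}.$$

Here $\omega=3$, and both weights of Section III equal $1/8$. Hence $\lambda=1/4$, $h=3x^2$, $\sigma_c=2$, $u=0$ and $D_B=1/2$. The map is critical, since by (C) the Lebesgue measure escapes at the rate $\log2=\log\Lambda$. Three polynomial densities give three different kinds of transport:

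- For $\varphi=1$ the variance is bounded.
- For $\varphi=2x$, which has $\rho=1$, the ratio $S_t/t$ becomes uniform on $[-1,0]$. The variance grows as $t^2/12$, and the natural measure is $(\nu_B+\delta_0)/2$.
- For $\varphi=3x^2$ the survivors perform exactly a simple random walk.

Finally consider the inverse map $G=F^{-1}$ in the critical state of the normal form. We claim that the variance is bounded for every continuous density on the square that is positive at some point never escaping under $G$.

Start with the Lebesgue measure. Each step is survived with probability $J/R$, and $y$ remains uniform. The $x$ coordinate of a survivor moves to $g_i(x)$ with probability $R|g_i'(x)|$. Since $g_0'>0$ and $|g_1'(g_0^jx)|\le C\Lambda^{-(\omega-1)j}$, the probability of never using $g_1$ again is bounded below uniformly in $x$. The number of uses of $g_1$ therefore has a geometric tail, and the variance is bounded.

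For the general density, take the points that share a long initial itinerary with the given point and have nearby $x$. They form a set of positive area on which the density is bounded below. The survival probability is thus at least a constant times $(J/R)^t$. The conditioned law is then dominated by a constant multiple of the Lebesgue one, which proves the claim.

By (13), the claim covers every ensemble in the last table, taken uniform in $y$. The same ensemble can therefore have variance of order $t^2$ under $F$ and bounded variance under $G$.

## VI. Summary and Discussion

Ref. 3 distinguished two outcomes in the critical state, with diffusion coefficients $0$ and $D_B$. For regular ensembles we have replaced this alternative by a classification of all scaling limits, valid in normal and critical states alike. The Gaussian behavior known from Refs. 6 and 7 is one of three types, and (D1) is its exact domain.

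The condition $M(x)=O(x^{\sigma_c})$ of Ref. 3 makes $b_n$ bounded, so by (A) it suffices for convergence to $\mu_B$. It is not necessary, and it guarantees neither the natural measure $\nu_B$ nor a finite diffusion coefficient. This remains so if the coefficient is defined by averaging over the natural measure, as in Ref. 3, because the two components in (12) have different drifts.

The cause is the initial stay near the origin. The present position of a survivor forgets that stay as soon as it ended long enough ago. The displacement records its whole length. At the threshold, the rarity of a long stay is balanced by its advantage in survival, and its length can fluctuate on any scale up to $t$. In the normal state this requires an unbounded initial density. In the critical state it occurs for continuous densities, and even for polynomial ones.

We have not treated the closed limit, in which the fixed point of the critical map becomes neutral. Initial densities singular at points of the repeller other than $0$ and $1$ also lie outside the classification.
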